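\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{Pr}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}

\title{Average-case Lower Bounds for Comparator Circuits\\ from Uncrossing and Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Comparator circuits model computation in which intermediate values cannot be copied. G\'al and Robere (ITCS 2020) proved that an explicit function of $n$ bits requires comparator circuits of size $\Omega((n/\log n)^{1.5})$. Cavalar and Lu (Algorithmica 2023) extended this to the average case: for every $k\geq c\log n$, some polynomial-time computable function agrees with each comparator circuit of size $n^{1.5}/O(k\sqrt{\log n})$ on at most a $1/2+2^{-\Omega(k)}$ fraction of the inputs.

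We give a short, self-contained proof of the Cavalar--Lu theorem for the whole range of $k$, with explicit constants. It consists of an elementary count of subfunctions and one application of the Cauchy--Schwarz inequality. It needs no list decoding, no Kolmogorov complexity and no rewiring of circuits, and it does not assume the structural theorem of G\'al and Robere.
\end{abstract}

\section{Introduction}

A comparator gate sorts two bits: it receives $(a,b)$ and returns $(a\land b,\,a\lor b)$. A comparator circuit starts with a literal on each of its wires, applies a sequence of such gates, and reads its answer from one wire. A literal may be used many times, but a computed value is never duplicated. These circuits simulate formulas and nondeterministic branching programs with polynomial overhead, and they are conjectured to be incomparable with $\mathsf{NC}$~\cite{MS92,CFL14}.

G\'al and Robere~\cite{GR20} obtained the first superlinear lower bound for the model. They showed that $\binom{\ell}{2}$ gates always suffice on $\ell$ wires, and combined this with Ne\v{c}iporuk's method~\cite{Nec66} to get a worst-case bound of $\Omega((n/\log n)^{1.5})$. Cavalar and Lu~\cite{CL23} then proved a matching average-case bound, building on techniques developed for formulas~\cite{KR13,CKKSZ15}. To our knowledge, theirs is the only earlier treatment of that result. In this paper we give a simpler proof of it.

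\subsection{Results}

\noindent\textbf{Average-case lower bounds.}
We prove Theorem~1 of~\cite{CL23}, together with its version for wires, in the following form.

\begin{theorem}[Average-case Lower Bound]\label{thm:main}
Let $n\geq 2^{11}$ and $k\geq 2\log n$ be integers, and put
\[
W:=\frac{n^{1.5}}{16\,k\sqrt{\log n}}.
\]
There is a function $f_k\colon\bool^n\to\bool$, computable in time $\poly(n)$, with the following property. If a comparator circuit $C$ has at most $W$ wires, or at most $W/3$ gates, then
\[
\Prob_{a\in\bool^n}[C(a)=f_k(a)]\leq \frac12+2^{-k/4}.
\]
\end{theorem}

In the notation of~\cite{CL23}, the constants are $c=2$ and $d=48$. The only outside result we quote is that $\F_{2^k}$ can be constructed efficiently. It affects the running time of $f_k$ and plays no part in the lower bound. We do not revisit the algorithms and pseudorandom generators of~\cite{CL23}.

\subsection{Techniques}

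As in~\cite{GR20,CL23}, we choose a block of variables that labels few wires and fix the variables outside it. From there, Cavalar and Lu proceed in three stages.
\begin{enumerate}
\item They remove constant wires and useless gates, rewiring the rest of the circuit according to the type of each removed gate. They then invoke the G\'al--Robere theorem to bound the number of gates that remain.
\item They import a list-decodable code whose bits can be computed individually, and build the hard function from it.
\item They show that a circuit with noticeable advantage would, through list decoding, compress a string of high Kolmogorov complexity. (For their general theorem, a union bound over decoding lists is used instead.)
\end{enumerate}
We replace the first stage by Lemma~\ref{lem:count} and the other two by Lemma~\ref{lem:corr}.

\medskip
\noindent\textbf{Counting subfunctions.}
We follow the \emph{multiset} of functions carried by the wires, and forget which wire carries which function. A gate with comparable inputs, and in particular a gate with a constant input, leaves this multiset as it is. So there is nothing to remove or rewire. Every other gate is an uncrossing step, which replaces two incomparable sets by their intersection and union.

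The bound of $\binom{\ell}{2}$ on the number of such gates is due to G\'al and Robere, and we claim no credit for it or for the idea of counting pairs of wires. In the language of sets, it is the elementary observation that opens the paper of Hurkens, Lov\'asz, Schrijver and Tardos~\cite{HLST88}: uncrossing lowers the number of incomparable pairs. We include its short proof.

\medskip
\noindent\textbf{Bounding the correlation.}
The hard function has a long input $x$, and different values of $x$ give nearly orthogonal functions of the chosen block. The circuit has few subfunctions, so it lumps the values of $x$ into large classes. The average of many nearly orthogonal functions is close to zero, and hence no single subfunction can correlate with a whole class.

The tools in this step are also classical. The hard function follows the Andreev-type template of~\cite{KR13,CKKSZ15,CL23}, instantiated with the powering construction of Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP92}. The Cauchy--Schwarz computation is the one behind the leftover hash lemma~\cite{ILL89} and the Johnson bound; see~\cite{LZ26} for a recent use against linear branching programs. Viewing a subfunction as a short message about the fixed variables is Klauck's formulation of Ne\v{c}iporuk's method~\cite{Kla07}. Our contribution is to show that these two elementary steps already give the full theorem.

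\subsection{Directions and open problems}

\noindent\textbf{Larger comparator circuits.}
Our proof uses nothing about a circuit except its number of subfunctions on a block, and it stops at size $n^{1.5}$. It does not address the question, raised in~\cite{CL23}, of proving a lower bound of $n^{1.51}$.

\section{Preliminaries}

\subsection{Definitions and notations}

Logarithms are to base $2$, and $[\ell]:=\{1,\dots,\ell\}$.

\medskip
\noindent\textbf{Subfunctions.}
Let $S$ be a subset of the variables of a Boolean function $C$. A \emph{subfunction of $C$ on $S$} is a function of $S$ obtained by fixing all the variables outside $S$. Two Boolean functions $g,h$ are \emph{comparable} if $g\leq h$ or $h\leq g$ holds pointwise. A constant is comparable with every function.

\medskip
\noindent\textbf{Comparator circuits.}
A comparator circuit is given by a set of \emph{wires}, a sequence of \emph{gates}, and an \emph{output wire}. Each wire is labelled by a variable or a negated variable, which gives its initial value. Each gate names two wires and replaces their values $(a,b)$ by $(a\land b,\,a\lor b)$. The circuit computes the final value of the output wire.

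\subsection{Structural properties of comparator circuits}

\begin{lemma}[Few Wires Give Few Subfunctions]\label{lem:count}
Let $C$ be a comparator circuit, with any number of gates, in which exactly $\ell$ wires are labelled by variables from $S$ or their negations. Then $C$ has at most $\ell^{\ell^2}+2$ subfunctions on $S$ (where $0^0=1$).
\end{lemma}

\begin{proof}
If $\ell=0$, every subfunction is constant, so assume $\ell\geq1$. Fix the variables outside $S$. At each point of the computation, every wire now carries a function of $S$. We maintain a list $g_1,\dots,g_\ell$ such that the multiset of these functions consists of the entries of the list and some constants. The list starts as the $\ell$ literals on $S$, whatever values were fixed.

A gate with comparable inputs returns the same two functions, possibly swapped, so we leave the list alone. If the inputs are incomparable, neither is constant, so they are two entries $g_i,g_j$. We replace these by $g_i\land g_j$ and $g_i\lor g_j$, and call this the \emph{move} $(i,j)$.

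Each move lowers the number of incomparable pairs in the list. Indeed, entries $i$ and $j$ become comparable, and any other entry $h$ is comparable with at least as many of the two new entries as of the two old ones:
\begin{itemize}
\item If $h$ is comparable with one of $g_i,g_j$, then $h\leq g_i\lor g_j$ or $h\geq g_i\land g_j$.
\item If $h$ is comparable with both, it cannot lie between them, as they are incomparable. So $h\leq g_i\land g_j$ or $h\geq g_i\lor g_j$, and $h$ is comparable with both new entries.
\end{itemize}

Hence there are at most $\binom{\ell}{2}$ moves. Pad them to exactly $\binom{\ell}{2}$ with the pair $(1,1)$, which changes nothing. The resulting sequence of pairs in $[\ell]^2$ determines the final list, and the subfunction is either an entry of that list or a constant. This leaves at most $\ell\cdot(\ell^2)^{\binom{\ell}{2}}+2\leq \ell^{\ell^2}+2$ possibilities.
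\end{proof}

\section{Average-case Lower Bounds}

\subsection{The hard function}

Identify $\bool^k$ with the field $\F:=\F_{2^k}$, so that addition is bitwise XOR. Write $\langle\cdot,\cdot\rangle$ for the inner product of two $k$-bit strings modulo $2$.

\begin{definition}[Hard Function]\label{def:hard}
For $k\leq n/4$, let $m:=\lfloor n/(4k)\rfloor$ and $N:=n-2km$, so that $m\geq n/(8k)$ and $N\geq n/2$. Split the $n$ input bits into a string $x\in\bool^N$ and $m$ blocks $S_1,\dots,S_m$, where $S_i$ holds a pair $(u_i,v_i)\in\F^2$. Define
\[
f_k:=\langle p_x(u),\,v\rangle,
\qquad\text{where}\quad
p_x(t):=\sum_{j=1}^{N}x_j\,t^{j-1},\quad
u:=\sum_{i=1}^m u_i,\quad
v:=\sum_{i=1}^m v_i .
\]
For $k>n/4$, let $f_k$ be the parity of the $n$ input bits.
\end{definition}

An irreducible polynomial of degree $k$ over $\F_2$ can be found deterministically in time $\poly(k)$~\cite{Sho90}. Therefore $f_k$ is computable in time $\poly(n)$.

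\subsection{Proof of the average-case lower bound}

\begin{lemma}[Few Subfunctions Give Small Correlation]\label{lem:corr}
Let $k\leq n/4$, and let $C\colon\bool^n\to\bool$ be any function with at most $2^{n/4}$ subfunctions on some block $S_i$. Then
\[
\Prob_{a\in\bool^n}[C(a)=f_k(a)]\leq\frac12+\frac12\sqrt{n/2^k}.
\]
\end{lemma}

\begin{proof}
Fix the other $m-1$ blocks arbitrarily. It is enough to prove the bound over the remaining random inputs, $x$ and $z:=(u_i,v_i)$. Write $F_x(z):=(-1)^{f_k}$ and $G_x(z):=(-1)^{C}$. The pair $(u,v)$ is a fixed translate of $z$, so it is uniform on $\F^2$. For $x\neq x'$, averaging first over $v$ gives
\begin{equation}\label{eq:orth}
\Exp_z\,[F_x(z)F_{x'}(z)]
=\Exp_{u,v}\,(-1)^{\langle p_x(u)-p_{x'}(u),\,v\rangle}
=\Prob_u\,[p_x(u)=p_{x'}(u)]
\leq\frac{N-1}{2^k},
\end{equation}
because $p_x-p_{x'}$ is a nonzero polynomial of degree at most $N-1$.

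Group the strings $x$ into at most $2^{n/4}$ classes according to the function $G_x$, and let $G_A$ be the function shared by class $A$. Choose a class $A$ with probability $|A|/2^N$, and then choose $x,x'\in A$ uniformly and independently. Then $x$ is uniform on $\bool^N$, and
\[
\Prob[x=x']=\sum_A\frac{|A|}{2^N}\cdot\frac1{|A|}\leq 2^{n/4-N}\leq 2^{-k}.
\]
Using Cauchy--Schwarz with $G_A^2=1$, and then \eqref{eq:orth}, we get
\begin{align*}
\bigl(2\Prob[C=f_k]-1\bigr)^2
&=\Bigl(\Exp_{A,z}\Bigl[G_A(z)\Exp_{x\in A}F_x(z)\Bigr]\Bigr)^2
\leq\Exp_{A,z}\Bigl[\Bigl(\Exp_{x\in A}F_x(z)\Bigr)^2\Bigr]\\
&=\Exp_{x,x'}\Exp_z\,[F_x(z)F_{x'}(z)]
\leq\Prob[x=x']+\frac{N-1}{2^k}
\leq\frac{n}{2^k}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A circuit with at most $W/3$ gates has at most $2W/3+1$ wires that meet a gate or are the output, and its other wires can be dropped. So under either hypothesis we may assume that $C$ has at most $\max\{W,3\}$ wires.

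If $k>n/4$, this number is less than $n$. Then $C$ ignores some variable, and it agrees with parity on exactly half of the inputs.

If $k\leq n/4$, then $W\geq\frac14\sqrt{n/\log n}\geq3$, so $C$ has at most $W$ wires. Some block $S_i$ therefore labels only
\[
\ell\leq\frac{W}{m}\leq\frac12\sqrt{\frac{n}{\log n}}
\]
wires. By Lemma~\ref{lem:count}, $C$ has at most $\ell^{\ell^2}+2\leq2^{n/8}+2\leq2^{n/4}$ subfunctions on $S_i$. Lemma~\ref{lem:corr} and the assumption $n\leq2^{k/2}$ now give $\Prob[C=f_k]\leq\frac12+2^{-k/4}$.
\end{proof}

\noindent\textbf{Remark.}
Lemma~\ref{lem:corr} does not mention comparator circuits, so it applies to any model for which Ne\v{c}iporuk's method bounds the number of subfunctions. The general theorem of~\cite[Section~4]{CL23} asks for one small family of subfunctions that serves all circuits in the class at once. Here the family may depend on the circuit, as it may in Ne\v{c}iporuk's worst-case argument.

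\begin{thebibliography}{CKKSZ15}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms}, 3(3):289--304, 1992.

\bibitem[CFL14]{CFL14}
S.~A. Cook, Y.~Filmus, and D.~T.~M. L\^e.
The complexity of the comparator circuit value problem.
\emph{ACM Transactions on Computation Theory}, 6(4), 2014.

\bibitem[CKKSZ15]{CKKSZ15}
R.~Chen, V.~Kabanets, A.~Kolokolova, R.~Shaltiel, and D.~Zuckerman.
Mining circuit lower bound proofs for meta-algorithms.
\emph{Computational Complexity}, 24(2):333--392, 2015.

\bibitem[CL23]{CL23}
B.~P. Cavalar and Z.~Lu.
Algorithms and lower bounds for comparator circuits from shrinkage.
\emph{Algorithmica}, 2023. doi:10.1007/s00453-022-01091-y.
Numbering follows arXiv:2111.14974.

\bibitem[GR20]{GR20}
A.~G\'al and R.~Robere.
Lower bounds for (non-monotone) comparator circuits.
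In \emph{ITCS}, LIPIcs 151, pages 58:1--58:13, 2020.

\bibitem[HLST88]{HLST88}
C.~A.~J. Hurkens, L.~Lov\'asz, A.~Schrijver, and \'E.~Tardos.
How to tidy up your set-system?
In \emph{Combinatorics}, Colloquia Mathematica Societatis J\'anos Bolyai 52, 1988.

\bibitem[ILL89]{ILL89}
R.~Impagliazzo, L.~A. Levin, and M.~Luby.
Pseudo-random generation from one-way functions.
In \emph{STOC}, pages 12--24, 1989.

\bibitem[Kla07]{Kla07}
H.~Klauck.
One-way communication complexity and the Ne\v{c}iporuk lower bound on formula size.
\emph{SIAM Journal on Computing}, 37(2):552--583, 2007.

\bibitem[KR13]{KR13}
I.~Komargodski and R.~Raz.
Average-case lower bounds for formula size.
In \emph{STOC}, pages 171--180, 2013.

\bibitem[LZ26]{LZ26}
X.~Li and Y.~Zhong.
Non-malleable affine extractors with small error and complexity lower bounds.
arXiv:2610.02407, 2026.

\bibitem[MS92]{MS92}
E.~W. Mayr and A.~Subramanian.
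The complexity of circuit value and network stability.
\emph{Journal of Computer and System Sciences}, 44(2):302--323, 1992.

\bibitem[Ne\v{c}66]{Nec66}
\`E.~I. Ne\v{c}iporuk.
A Boolean function.
\emph{Soviet Mathematics Doklady}, 7:999--1000, 1966.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Mathematics of Computation}, 54(189):435--447, 1990.

\end{thebibliography}

\end{document}
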